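# The Capacity of the AWGN Channel with a Convex Input Constraint, to within 0.27 Bits

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the AWGN channel whose codewords must lie in a convex set. This model covers peak power constraints, peak-limited multiple-antenna channels, and the $(\sigma,\rho)$-power constraint of a transmitter with a finite battery. Let $K\subset\mathbb R^n$ be the constraint set, $\mu_j(K)$ its intrinsic volumes, and $\nu$ the noise power. We prove that the capacity is at most $\log\sum_j\mu_j(K)(2\pi e\nu)^{-j/2}$, and at least this number minus $n/(2e)$ nats. The gap is less than $0.27$ bits per dimension for every convex set and every noise power, and both bounds are sharp. The sum can be estimated in randomized polynomial time. We also show that intrinsic volumes cannot locate capacity much more precisely. Two convex bodies whose intrinsic volumes agree up to a factor $1+o(1)$ can have capacities $0.207$ bits per dimension apart, and telling them apart takes exponentially many membership queries. For the $(\sigma,\rho)$-power constraint, our result says that one value of the limit function introduced by Jog and Anantharam is the capacity to within $0.27$ bits. We express this function through a scalar Riccati equation.

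## 1 Introduction

A block of $n$ uses of the additive white Gaussian noise (AWGN) channel is described by
$$Y=X+Z,\qquad Z\sim\mathcal N(0,\nu I_n),$$
where $Z$ is independent of $X$. What can be communicated depends on the set $K\subset\mathbb R^n$ of inputs that the transmitter is able to produce. Four standard choices are the following.

**(AP)** An average power constraint: $K$ is the Euclidean ball $B_n(\sqrt{nP})$.

**(PP)** A peak power constraint: $K=[-A,A]^n$.

**(LP)** A peak power constraint followed by a linear map: $K=H[-A,A]^m$ for an $n\times m$ matrix $H$. This describes multiple antennas and intersymbol interference.

**(EH)** The $(\sigma,\rho)$-power constraint of a transmitter that harvests energy $\rho$ per symbol into a battery of size $\sigma$:
$$\mathcal S_n(\sigma,\rho)=\Big\{x\in\mathbb R^n:\ \sum_{i=k+1}^l x_i^2\le\sigma+(l-k)\rho\ \text{ for all }0\le k<l\le n\Big\}.$$

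All four sets are convex, but only (AP) has a capacity known in closed form [2]. For (PP), Smith [3] proved that the optimal input has finite support, and McKellips [4] found the upper bound $\log(1+2A/\sqrt{2\pi e\nu})$ per symbol. Thangaraj, Kramer and Böcherer [5] derived this bound by duality and extended it to balls. For (LP), Dytso et al. [6] gave bounds that are a constant apart when $H$ is invertible. For (EH), an unlimited battery has the capacity of (AP) [7]. With a finite battery, the capacity is known as an $n$-letter limit and up to a constant gap [1, 8].

Jog and Anantharam [1] approached (EH) through the geometry of $\mathcal S_n(\sigma,\rho)$. Their lower bound uses its volume. Their upper bound uses the volume of its Minkowski sum with a ball, which is a function of its intrinsic volumes. Favano et al. [9] carried the upper bound over to multiple antennas, and Merhav and Shamai [10] developed the lower bound further. The two bounds of [1] meet as $\nu\to0$, but they separate at moderate noise. For $\sigma=0$ and $\rho/\nu=9$, they place the capacity between $0.57$ and $1.08$ nats. For $\sigma>0$, the upper bound involves a limit function that [1] proves to exist but does not evaluate.

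This leaves open the question behind the geometric approach: how precisely do the intrinsic volumes of a constraint set determine its capacity? We answer it for all convex sets, up to the difference between $0.207$ and $0.266$ bits per dimension.

### 1.1 Bounds on capacity

A *convex body* is a nonempty compact convex set. Logarithms are natural. For a convex body $K\subset\mathbb R^n$ with intrinsic volumes $\mu_0(K),\dots,\mu_n(K)$, define
$$C(K)=\sup_{X\in K}I(X;X+Z),\qquad W_K(\tau)=\sum_{j=0}^n\mu_j(K)\,(2\pi\tau)^{-j/2}.$$
Our main result is the following.

**Theorem 4.3.** *For every convex body $K\subset\mathbb R^n$ and every $\nu>0$,*
$$\log W_K(e\nu)-\frac n{2e}\ \le\ C(K)\ \le\ \log W_K(e\nu).$$

The constant $1/(2e)$ nats is $0.2654$ bits. Theorem 4.4 gives the same bounds for the operational capacity of an arbitrary sequence of convex constraints. It needs neither of the two concatenation properties whose removal is posed as a problem at the end of [1]. Theorem 7.1 gives the same gap for convex average cost constraints.

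### 1.2 Tightness of the bounds

The upper bound becomes exact as $\nu\to0$, and balls attain the constant $1/(2e)$ as $n\to\infty$ (Theorem 5.1). A different formula could not do much better.

**Theorem 5.2 (informal).** *There are pairs of convex bodies whose intrinsic volumes all agree up to a factor $1+o(1)$, and whose capacities per dimension differ by almost $\frac12\log\frac43$ nats, or $0.2075$ bits. Distinguishing them takes exponentially many membership queries.*

### 1.3 The $(\sigma,\rho)$-power constraint

The limit function of [1] is
$$\Lambda(t)=\lim_{n\to\infty}\frac1n\log\sum_j\mu_j(\mathcal S_n(\sigma,\rho))\,e^{jt}.$$

**Theorem 6.1 (in part).** *For every battery size and every noise power, the capacity $C$ satisfies*
$$\Lambda\big(-\tfrac12\log2\pi e\nu\big)-\frac1{2e}\ \le\ C\ \le\ \Lambda\big(-\tfrac12\log2\pi e\nu\big).$$

The full statement is at least as strong as both geometric bounds of [1]. Theorem 6.2 expresses $\Lambda$, for every $\sigma>0$, through a Riccati equation.

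### 1.4 Related ideas

The sum $W_K$ is a rescaled Wills functional [11], whose integral representation is due to Hadwiger [12]. Mourtada [13] showed that $\log W_K(\nu)$ is the minimax regret of the Gaussian model with mean in $K$. This implies $C(K)\le\log W_K(\nu)$, which is loose by $n/2$ nats at low noise. He also determined $C(K)$, as a minimax redundancy, up to multiplicative constants. An additive gap of order one per dimension can be obtained from covering arguments, or from the entropy–volume comparisons of Bobkov and Madiman [14]. To our knowledge both inequalities of Theorem 4.3 are new, apart from the upper bound for boxes, which is that of McKellips.

We borrow several tools. The density from which we draw codewords was studied by Lotz et al. [15], and our treatment of projection error as noise resembles Ziv's analysis of dithered quantization [16]. Applying Stein's identity [17] to a projection is familiar from constrained regression [18]. Hiding vertices from an algorithm goes back to Elekes [19]. The Lagrange multipliers in Section 6 behave like those of directional water-filling [20].

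## 2 Channel capacity and intrinsic volumes

**Definition 1.** Let $K_n\subset\mathbb R^n$ be a sequence of convex bodies. A rate $R$ is *achievable* if there are codes with $\lceil e^{nR}\rceil$ codewords in $K_n$ whose average error probability tends to $0$. The capacity $C$ is the supremum of the achievable rates.

Fano's inequality gives
$$C\le\liminf_{n\to\infty}\frac1nC(K_n).\tag{1}$$
For any probability density $q$ on $\mathbb R^n$, we also have the duality bound
$$C(K)\le\sup_{x\in K}D\big(\mathcal N(x,\nu I_n)\,\|\,q\big).\tag{2}$$

Write $\Pi(y)$ for the point of $K$ nearest to $y$, and let $d(y)=|y-\Pi(y)|$. The map $y\mapsto y-\Pi(y)$ is $1$-Lipschitz, and
$$\langle\Pi(y)-x,\ y-\Pi(y)\rangle\ge0\qquad\text{for all }x\in K.\tag{3}$$

We use the following standard facts [21, Chapters 4 and 7].

**(F1)** Intrinsic volumes are nonnegative, monotone under inclusion, continuous in the Hausdorff metric, and independent of the ambient space. Also $\mu_0=1$, and $\mu_n$ is the volume.

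**(F2)** For a polytope, $\mu_j=\sum_{\dim F=j}\mathrm{Vol}_j(F)\,\gamma(F)$, where $F$ ranges over faces. The external angle $\gamma(F)$ is the standard Gaussian measure of the normal cone $N_F$ within its $(n-j)$-dimensional span.

**(F3)** The number $\mu_1(K)$ is proportional to the average of the support function $h_K$ over the unit sphere. If $B$ is a ball, Alexandrov's inequality states that $\mu_j(K)/\mu_j(B)\le(\mu_1(K)/\mu_1(B))^j$.

Integrating Steiner's formula gives Hadwiger's identity [12]:
$$\int_{\mathbb R^n}e^{-d(y)^2/(2\tau)}\,dy=(2\pi\tau)^{n/2}\,W_K(\tau).\tag{4}$$
In particular, $W_{K\times K'}=W_KW_{K'}$.

## 3 Lower-bounding capacity

We draw a codebook from a neighborhood of $K$ and transmit the projections of its words onto $K$. The receiver decodes the original words and regards the projection error as extra noise.

**Theorem 3.1.** *Let $K\subset\mathbb R^n$ be a convex body, let $\tau>0$, and put*
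$$L=\log W_K(\tau)-\frac{n\nu}{2\tau}.$$
*Then $C(K)\ge L$. Moreover, for all $M\in\mathbb N$ and $a>0$, there is a code with $M$ codewords in $K$ and average error probability at most*
$$Me^{a-L}+\frac n{a^2}\Big(\frac\nu\tau+\frac{\nu^2}{2\tau^2}\Big).$$

*Proof.* Let $\varphi_\tau$ be the density of $\mathcal N(0,\tau I_n)$. By (4),
$$p(v)=\frac{e^{-d(v)^2/(2\tau)}}{(2\pi\tau)^{n/2}\,W_K(\tau)}$$
is a probability density. Let $V\sim p$ be independent of $Z$. Set $X=\Pi(V)$, $N=V-X$ and $Y=X+Z$, and define
$$s(v,y)=\log\frac{\varphi_\tau(v-y)}{p(v)}.$$
Since $V-Y=N-Z$ and $d(V)=|N|$,
$$s(V,Y)=\log W_K(\tau)+\frac{|N|^2-|N-Z|^2}{2\tau}=\log W_K(\tau)+\frac{2\langle N,Z\rangle-|Z|^2}{2\tau}.\tag{5}$$
The vectors $N$ and $Z$ are independent, so $\mathbb E\,s(V,Y)=L$. By data processing and the inequality $h(V|Y)\le-\mathbb E\log\varphi_\tau(V-Y)$,
$$I(X;Y)\ge h(V)-h(V|Y)\ge\mathbb E\,s(V,Y)=L.$$

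To construct the code we need the variance of (5). Take logarithms in (4) and differentiate in $\tau$. Since $W_K$ is nonincreasing, this gives $\mathbb E|N|^2\le n\tau$. The variables $\langle N,Z\rangle$ and $|Z|^2$ are uncorrelated because $Z$ is symmetric. Hence
$$\operatorname{Var}s(V,Y)=\frac{4\nu\,\mathbb E|N|^2+2n\nu^2}{4\tau^2}\le n\Big(\frac\nu\tau+\frac{\nu^2}{2\tau^2}\Big).$$

Draw $V_1,\dots,V_M$ independently from $p$, and send $\Pi(V_m)$ for message $m$. The decoder outputs the first index $m'$ with $s(V_{m'},Y)\ge L-a$. Chebyshev's inequality bounds the probability that the true index fails this test by the second term in the statement. For $m'\ne m$, the word $V_{m'}$ is independent of $Y$, so
$$\mathbb E\,e^{s(V_{m'},Y)}=\mathbb E\int\varphi_\tau(v-Y)\,dv=1.$$
Thus $m'$ passes the test with probability at most $e^{a-L}$. A union bound gives the claim on average over codebooks, and hence for some codebook. ∎

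The next estimate relates Theorem 3.1 to volume.

**Lemma 3.2.** *If $\mathrm{Vol}(K)\ge\mathrm{Vol}(B_n(\sqrt{nP}))$ with $P>0$, then for all $u\ge0$ and $\tau>0$,*
$$\frac1n\log W_K(\tau)\ge\frac12\log\frac{e(\sqrt P+u)^2}{\tau}-\frac{u^2}{2\tau}-O\Big(\frac{\log n}n\Big).$$

*Proof.* Restrict the integral (4) to $K\oplus B_n(u\sqrt n)$, where the integrand is at least $e^{-nu^2/(2\tau)}$. By the Brunn–Minkowski inequality, this set has at least the volume of $B_n((\sqrt P+u)\sqrt n)$. Stirling's formula finishes the proof. ∎

With $u=\nu/\sqrt P$ and $\tau=u^2+\nu$, the lemma gives
$$\frac Ln\ge\frac12\log\Big(1+\frac P\nu\Big)-o(1).\tag{6}$$
So Theorem 3.1 achieves the capacity of (AP). Asymptotically, it also contains the lower bound that the entropy power inequality gives in terms of volume.

## 4 Upper-bounding capacity

We first treat a polytope $K$. The sets $\operatorname{relint}F+N_F$, with $F$ ranging over the nonempty faces of $K$ including $K$ itself, partition $\mathbb R^n$. On the cell of $F$, the map $\Pi$ is the orthogonal projection onto the affine hull of $F$. For $y$ in this cell, put
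$$k(y)=n-\dim F.$$
The following lemma says that the channel output can be far from $K$, on average, only if it projects onto faces of high codimension.

**Lemma 4.1.** *If $K$ is a polytope and $x\in K$, then $\mathbb E\,d(x+Z)^2\le\nu\,\mathbb E\,k(x+Z)$.*

*Proof.* Let $Y=x+Z$ and $g(y)=y-\Pi(y)$. The map $g$ is Lipschitz. In the interior of each cell, its derivative is an orthogonal projection of rank $k(y)$. The cell boundaries have measure zero, so Gaussian integration by parts gives
$$\mathbb E\langle Z,g(Y)\rangle=\nu\,\mathbb E\operatorname{div}g(Y)=\nu\,\mathbb E\,k(Y).$$
On the other hand, $Z=g(Y)+(\Pi(Y)-x)$. By (3),
$$\langle Z,g(Y)\rangle=d(Y)^2+\langle\Pi(Y)-x,\ g(Y)\rangle\ge d(Y)^2.\qquad∎$$

**Theorem 4.2.** *For every convex body $K$, we have $C(K)\le\log W_K(e\nu)$.*

*Proof.* Suppose first that $K$ is a polytope. Consider the density
$$q(y)=\frac1c\exp\Big(\frac{k(y)}2-\frac{d(y)^2}{2\nu}\Big).$$
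Each cell is an orthogonal product of a face and its normal cone. Integrating cell by cell and using (F2),
$$c=\sum_F\mathrm{Vol}_{\dim F}(F)\,\gamma(F)\,(2\pi e\nu)^{(n-\dim F)/2}=(2\pi e\nu)^{n/2}\,W_K(e\nu).$$
For $x\in K$ and $Y=x+Z$, it follows that
$$
\begin{aligned}
D\big(\mathcal N(x,\nu I_n)\,\|\,q\big)&=-\frac n2\log2\pi e\nu+\log c+\mathbb E\Big[\frac{d(Y)^2}{2\nu}-\frac{k(Y)}2\Big]\\
&\le\log W_K(e\nu),
\end{aligned}
$$
where the inequality is Lemma 4.1. Now apply (2).

For a general $K$, take polytopes $K^{(m)}\supset K$ that converge to $K$ in the Hausdorff metric. Then $C(K)\le C(K^{(m)})\le\log W_{K^{(m)}}(e\nu)$. The right side tends to $\log W_K(e\nu)$ by (F1). ∎

The same sum appears in Theorems 3.1 and 4.2 for a geometric reason. If $V$ has the density $p$ with $\tau=e\nu$, then $\Pi(V)+(V-\Pi(V))/\sqrt e$ has the density $q$.

To combine the two theorems, let $J$ be a random index with $\mathbb P(J=j)$ proportional to $\mu_j(K)(2\pi e\nu)^{-j/2}$. Put $\theta=\mathbb EJ/n\in[0,1]$.

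**Theorem 4.3.** *For every convex body $K\subset\mathbb R^n$ and every $\nu>0$,*
$$0\ \le\ \log W_K(e\nu)-C(K)\ \le\ \frac{n\theta}2\log\frac1\theta\ \le\ \frac n{2e}.$$

*Proof.* The first inequality is Theorem 4.2. The last holds because $\theta\log(1/\theta)\le1/e$. If $\theta=0$, then $K$ is a point and there is nothing more to prove. Otherwise take $\tau=\nu/\theta$. By Jensen's inequality,
$$\frac{W_K(\tau)}{W_K(e\nu)}=\mathbb E\,(e\theta)^{J/2}\ge(e\theta)^{n\theta/2}.$$
Theorem 3.1 then gives
$$C(K)\ge\log W_K(e\nu)+\frac{n\theta}2\log(e\theta)-\frac{n\theta}2,$$
which is the middle inequality. ∎

Neither $C(K)$ nor $W_K$ depends on the ambient space, so $n/(2e)$ may be replaced by $(\dim K)/(2e)$.

**Theorem 4.4.** *Let $K_n\subset\mathbb R^n$ be any sequence of convex bodies, and let $w(\tau)=\liminf_n\frac1n\log W_{K_n}(\tau)$. The capacity of Definition 1 satisfies*
$$w(e\nu)-\frac1{2e}\ \le\ \sup_{\tau>0}\Big[w(\tau)-\frac\nu{2\tau}\Big]\ \le\ C\ \le\ w(e\nu).$$

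*Proof.* The first inequality is the choice $\tau=e\nu$. For the second, apply Theorem 3.1 with $a=n^{2/3}$. The error probability then tends to $0$ at every positive rate below $w(\tau)-\nu/(2\tau)$. The third follows from (1) and Theorem 4.2. ∎

**Example 4.5.** For (LP), the set $K$ is a zonotope, whose intrinsic volumes are sums of volumes of parallelepipeds [21, Section 5.3]. Let $H_S$ be the submatrix of $H$ with columns in $S$. For every $H$, $A$ and $\nu$, the capacity lies at most $\operatorname{rank}(H)/(2e)$ nats below the upper bound
$$\log\sum_{S\subseteq\{1,\dots,m\}}\Big(\frac{2A}{\sqrt{2\pi e\nu}}\Big)^{|S|}\sqrt{\det(H_S^{\mathsf T}H_S)},$$
where the empty set contributes $1$.

**Remark 4.6.** The integrand in (4) is log-concave. Suppose $K$ is given by a membership oracle, together with an inscribed and a circumscribed ball. Then $d(y)$ can be approximated in polynomial time by convex programming [22], and the integral can be estimated to any fixed relative accuracy in randomized polynomial time [23]. The midpoint of our bounds is therefore an efficiently computable estimate of $C(K)/n$, with error below $0.133$ bits.

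**Remark 4.7.** The upper bound needs convexity. Let $K=\{0,\Delta\}\subset\mathbb R$, define $W_K$ by (4), and let $Q$ be the Gaussian tail function. Then $\log W_K(e\nu)\le\log2-Q(\Delta/(2\sqrt{e\nu}))$. Fano's inequality gives $C(K)\ge\log2-H_2(Q(\Delta/(2\sqrt\nu)))$, where $H_2$ is the binary entropy function. The latter is larger when $\Delta$ is large.

## 5 Tightness of the bounds

**Theorem 5.1.** *Both bounds of Theorem 4.3 are sharp:*

1. *If $K$ has nonempty interior, then $\log W_K(e\nu)-C(K)\to0$ as $\nu\to0$.*
2. *If $K_n=B_n(\sqrt{n\nu/(e-1)})$, then $\frac1n[\log W_{K_n}(e\nu)-C(K_n)]\to\frac1{2e}$.*

*Proof.* In part 1 we have $\mu_n(K)>0$, so $\theta\to1$, and Theorem 4.3 applies.

For part 2, scale so that $\nu=1$, and put $P=1/(e-1)$. Apply Lemma 3.2 with $\tau=e$ and $u=\sqrt{e-1}$. Since $\sqrt P+u=e/\sqrt{e-1}$,
$$\frac1n\log W_{K_n}(e)\ge\frac12\log\frac{e^2}{e-1}-\frac{e-1}{2e}-o(1)=\frac12\log(1+P)+\frac1{2e}-o(1).$$
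We also have $C(K_n)\le\frac n2\log(1+P)$. So the lower limit of the normalized gap is at least $1/(2e)$. Theorem 4.3 bounds the upper limit. ∎

Theorem 5.1 concerns our particular formula. The next result concerns any method based on intrinsic volumes or membership queries. The idea is to attach the codewords of a good code to a ball, as spikes too thin to affect its intrinsic volumes.

**Theorem 5.2.** *Let $\nu=1$, fix $0<\varepsilon<1/10$, and let $B=B_n(\sqrt{n/2})$. For all large $n$ there is a convex body $K$ with $B\subset K\subset B_n(\sqrt n)$ such that:*

1. *$\mu_j(B)\le\mu_j(K)\le\exp(ne^{-\varepsilon n})\,\mu_j(B)$ for $0\le j\le n$.*
2. *If $O$ is a uniformly random orthogonal matrix, then $\mathbb P(y\in OK\setminus B)\le e^{-\varepsilon n}$ for every $y\in\mathbb R^n$.*
3. *$C(K)-C(B)\ge n\big(\frac12\log\frac43-\varepsilon\big)-o(n)$.*

*Proof.* Let $M=\lfloor2^{n/2}e^{-\varepsilon n}\rfloor$. Under (AP) with $P=1$ the capacity is $\frac12\log2$. Hence there are codewords $c_1,\dots,c_M\in B_n(\sqrt n)$ whose error probability tends to $0$. Let $K$ be the convex hull of $B$ and these codewords. Fano's inequality gives $C(K)\ge n(\frac12\log2-\varepsilon)-o(n)$, while $C(B)\le\frac n2\log\frac32$. This proves part 3.

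Let $U$ be uniform on the unit sphere. For any unit vector $\xi$,
$$\mathbb P\big(\langle U,\xi\rangle\ge1/\sqrt2\big)\le2^{-n/2}.$$
To see this, let $u$ lie in the cap and let $0\le t\le1$. Then $|tu-\xi/\sqrt2|^2\le t^2-t+\frac12\le\frac12$. So the part of the unit ball lying in the cone over the cap fits in a ball of radius $1/\sqrt2$, and comparing volumes proves the bound.

Since $h_K(u)=\max\{\sqrt{n/2},\ \max_m\langle c_m,u\rangle\}$, a union bound gives
$$\mathbb P\big(h_K(U)>\sqrt{n/2}\big)\le M2^{-n/2}\le e^{-\varepsilon n}.\tag{7}$$
Also $h_K\le\sqrt n$ on the sphere. Therefore $\mu_1(K)\le(1+e^{-\varepsilon n})\mu_1(B)$. The upper bound in part 1 now follows from (F3), and the lower bound from $B\subset K$.

Finally, $y\in OK\setminus B$ implies $h_K(O^{\mathsf T}y/|y|)\ge|y|>\sqrt{n/2}$. So part 2 follows from (7). ∎

Consider an estimate of $C(K)/n$ that depends only on the intrinsic volumes, and changes by $o(1)$ when they change by a factor $1+o(1)$. By parts 1 and 3, its worst-case error is asymptotically at least $\frac14\log\frac43$ nats, which exceeds $0.103$ bits.

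The same lower bound holds for any randomized algorithm that makes $T=e^{o(n)}$ membership queries. By part 2, its run on $B$ and its run on $OK$ coincide with probability at least $1-Te^{-\varepsilon n}$, while $C(OK)=C(K)$. The estimate of Remark 4.6, with error $0.133$ bits, is thus within $0.03$ bits of optimal in both senses.

## 6 The case of the $(\sigma,\rho)$-power constraint

Fix $\sigma\ge0$ and $\rho>0$, and write $\mathcal S_n=\mathcal S_n(\sigma,\rho)$. Put
$$w_n(\tau)=\frac1n\log W_{\mathcal S_n}(\tau),\qquad w(\tau)=\Lambda\big(-\tfrac12\log2\pi\tau\big)=\lim_{n\to\infty}w_n(\tau).$$

**Theorem 6.1.** *The capacity $C$ of the AWGN channel with a $(\sigma,\rho)$-power constraint satisfies*
$$w(e\nu)-\frac1{2e}\ \le\ \sup_{\tau>0}\Big[w(\tau)-\frac\nu{2\tau}\Big]\ \le\ C\ \le\ w(e\nu).\tag{8}$$
*Moreover, with $k=\lceil\sigma/\rho\rceil$, every $n$ satisfies $\frac n{n+k}\,w_n(\tau)\le w(\tau)\le w_n(\tau)$.*

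*Proof.* As noted in [1],
$$\mathcal S_{m+n}\subset\mathcal S_m\times\mathcal S_n,\qquad(\mathcal S_n\times\{0\}^k)^m\subset\mathcal S_{m(n+k)}.$$
Recall that $W$ is monotone and multiplicative. The first inclusion and Fekete's lemma show that $w$ exists and equals $\inf_nw_n$. The second inclusion gives $(n+k)w\ge nw_n$. The bounds (8) are Theorem 4.4. ∎

By Remark 4.6, the value $w(e\nu)$ can therefore be computed to accuracy $\delta$ in randomized time polynomial in $1/\delta$.

We now compare (8) with [1]. The lower bound of [1] is $\frac12\log(1+e^{2v}/(2\pi e\nu))$, where $v$ is the growth rate of $\mathrm{Vol}(\mathcal S_n)$. By (6) with $2\pi eP=e^{2v}$, the supremum in (8) is at least as large.

For the upper bounds, let $\Lambda^*$ be the convex conjugate of $\Lambda$, whose domain is $[0,1]$. Put $\Phi(\theta)=-\Lambda^*(\theta)-\frac\theta2\log2\pi e\nu$. Substitute $\Lambda(t)=\sup_\theta[\theta t-\Lambda^*(\theta)]$ into (8) and optimize over $\tau$. This gives
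$$\sup_\theta\Big[\Phi(\theta)-\frac\theta2\log\frac1\theta\Big]\ \le\ C\ \le\ \sup_\theta\Phi(\theta)\ \le\ \sup_\theta\Big[\Phi(\theta)+\frac{1-\theta}2\log\frac1{1-\theta}\Big].$$
The last expression is the upper bound of [1, Theorems 6.1 and 8.1]. The two outer brackets differ by $H_2(\theta)/2$, so that bound never exceeds the capacity by more than half a bit. In the example $\sigma=0$, $\rho/\nu=9$, the interval $[0.57,1.08]$ shrinks to $[0.75,0.90]$.

For $\sigma=0$ we have $w(\tau)=\log(1+2\sqrt\rho/\sqrt{2\pi\tau})$. It remains to evaluate $w(\tau)$ for $\sigma>0$. Given an initial level $b_0$, the battery levels of a sequence $x$ are
$$b_i=\min(\sigma,\ b_{i-1}+\rho-x_i^2).$$
We say that the battery *overflows* at time $i$ if $b_{i-1}+\rho-x_i^2>\sigma$. The set $\mathcal S_n$ consists of the sequences for which all $b_i\ge0$ when $b_0=\sigma$.

Let $F_m$ be the volume of the set of $x\in\mathbb R^m$ that start from $b_0=0$, keep all $b_i\ge0$, and end at $b_m=\sigma$. Put $F(z)=\sum_{m\ge1}F_mz^m$.

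For $a,b\in\{0,\sigma\}$ and $m\ge1$, put $E_m^{ab}=a-b+m\rho$. When $E_m^{ab}>0$, let $A_m^{ab}$ be the $(m-1)$-dimensional area of
$$\Big\{x\in\mathbb R^m:\ |x|^2=E_m^{ab},\quad 0\le a+i\rho-\sum_{j\le i}x_j^2\le\sigma\ \text{ for }1\le i\le m\Big\},\tag{9}$$
with counting measure when $m=1$. Define
$$\kappa_{ab}(\lambda,z)=\sum_{m:\,E_m^{ab}>0}z^m\,A_m^{ab}\sqrt{E_m^{ab}}\,(1+\lambda)^{m-1}e^{-\lambda^2E_m^{ab}/(2\tau)}.$$
Let $r(\lambda,z)$ be the power series in $z$, with no constant term, that solves the Riccati equation
$$r(\lambda,z)=\int_\lambda^\infty\Big[\kappa_{\sigma0}+(\kappa_{00}+\kappa_{\sigma\sigma})\,r+\kappa_{0\sigma}\,r^2\Big](u,z)\,du.\tag{10}$$
Equation (10) determines each coefficient of $r$ from the earlier ones, so $r$ exists and is unique. All of these series have nonnegative coefficients, and we sum them in $[0,\infty]$.

**Theorem 6.2.** *Let $\sigma>0$, and let $z^*=\sup\{z>0:\ r(0,z)F(z)<1\}$. Then*
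$$w(\tau)=-\log z^*-\tfrac12\log2\pi\tau.$$

*Proof.* The argument rests on three lemmas, which are proved in the Appendix. The first describes the projection onto $\mathcal S_n$.

**Lemma 6.3 (Proof in Appendix A.1).** *Suppose that no coordinate of $y$ is zero. A point $x\in\mathcal S_n$ equals $\Pi(y)$ if and only if $y_i=(1+\lambda_i)x_i$ for numbers $\lambda_i\ge0$ with the following properties, where $\lambda_0=\lambda_{n+1}=0$:*

- *(a) If $\lambda_{i+1}>\lambda_i$, then $b_i=\sigma$.*
- *(b) If $\lambda_{i+1}<\lambda_i$, then $b_i=0$.*
- *(c) If $\lambda_i>0$, then there is no overflow at time $i$.*

The numbers $\lambda_i$ are determined by $y$, and we call them *prices*. Let $J_n$ be the integral (4) for $K=\mathcal S_n$. Let $J_n^\circ$ be the same integral restricted to those $y$ for which $\lambda_1>0$, $\lambda_n=0$ and $b_n=\sigma$.

**Lemma 6.4 (Proof in Appendix A.2).** $\sum_nJ_n^\circ z^n=\sum_{p\ge1}\big(r(0,z)F(z)\big)^p$.

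**Lemma 6.5 (Proof in Appendix A.3).** *There are $c>0$ and $l\in\mathbb N$ such that $cJ_n\le J_{n+l}^\circ\le J_{n+l}$ for all $n$.*

By (4), $\frac1n\log J_n\to w(\tau)+\frac12\log2\pi\tau$. By Lemma 6.5, $\frac1n\log J_n^\circ$ has the same limit. By Lemma 6.4, the series $\sum_nJ_n^\circ z^n$ has radius of convergence $z^*$. The limit therefore equals $-\log z^*$. ∎

## 7 The case of average cost constraints

Let $f:\mathbb R^n\to[0,\infty]$ be convex and lower semicontinuous, with $f(0)=0$ and $f(x)\to\infty$ as $|x|\to\infty$. Infinite values are allowed, so this covers simultaneous peak and average constraints. Define
$$C_f(\Gamma)=\sup\{I(X;X+Z):\ \mathbb Ef(X)\le\Gamma\}.$$
For $\lambda>0$, put
$$f_\lambda(y)=\min_x\Big[\lambda f(x)+\frac{|y-x|^2}{2e\nu}\Big],\qquad\Psi(\lambda)=\log\int\frac{e^{-f_\lambda(y)}}{(2\pi e\nu)^{n/2}}\,dy.$$
The function $f_\lambda$ grows at least linearly and at most quadratically. Hence $\Psi(\lambda)$ is finite, as are the expectations below.

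**Theorem 7.1.** *For $\Gamma>0$, let $U(\Gamma)=\inf_{\lambda>0}[\lambda\Gamma+\Psi(\lambda)]$. Then*
$$U(\Gamma)-\frac n{2e}\ \le\ C_f(\Gamma)\ \le\ U(\Gamma).$$

*Proof.* For the upper bound, fix $X$ with $\mathbb Ef(X)\le\Gamma$, and fix $\delta>0$. Consider the convex bodies
$$K_N=\Big\{(x_1,\dots,x_N)\in\mathbb R^{nN}:\ \sum_if(x_i)\le N(\Gamma+\delta)\Big\}.$$
By the coding theorem with a cost constraint [24], every rate below $I(X;X+Z)$ per block is achievable with codewords in $K_N$. Fano's inequality and Theorem 4.2 give
$$I(X;X+Z)\le\liminf_{N\to\infty}\frac1N\log W_{K_N}(e\nu).$$
The distance to $K_N$ satisfies
$$\frac{d(y)^2}{2e\nu}\ge\sum_if_\lambda(y_i)-\lambda N(\Gamma+\delta).$$
So by (4), $\log W_{K_N}(e\nu)\le N[\lambda(\Gamma+\delta)+\Psi(\lambda)]$. Now let $\delta\to0$.

For the lower bound, let $V$ have the density $p$ proportional to $e^{-f_\lambda}$. Let $X$ be the minimizer in the definition of $f_\lambda(V)$, and let $Y=X+Z$. As in Theorem 3.1,
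$$I(X;Y)\ge\mathbb E\log\frac{\varphi_{e\nu}(V-Y)}{p(V)}=\Psi(\lambda)+\lambda\,\mathbb Ef(X)-\frac n{2e}.\tag{11}$$
The function $C_f$ is finite, concave and nondecreasing. It therefore has a supergradient $\lambda_0\ge0$ at $\Gamma$, which gives
$$I(X;Y)\le C_f(\Gamma)+\lambda_0(\mathbb Ef(X)-\Gamma).$$
Combine this with (11) for any $\lambda>\lambda_0$. We obtain $C_f(\Gamma)\ge\lambda_0\Gamma+\Psi(\lambda)-n/(2e)$, and the right side is at least $U(\Gamma)-(\lambda-\lambda_0)\Gamma-n/(2e)$. Letting $\lambda\downarrow\lambda_0$ completes the proof. ∎

## 8 Conclusion

We showed that one weighted sum of intrinsic volumes gives the capacity of every convex-constrained AWGN channel to within $1/(2e)$ nats per dimension. Two properties of the projection onto the constraint set account for this.

**A:** For a random codeword, the projection error is independent of the channel noise. This gave the lower bound.

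**B:** For a channel output, the mean squared projection error is at most the noise power times the mean codimension of the face reached. This gave the upper bound.

For the finite-battery channel, the projection also has a renewal structure, which allowed us to evaluate the formula.

We have not found the exact capacity of that channel, and Theorem 5.2 shows that intrinsic volumes alone cannot give exact capacities in general. The smallest worst-case gap that a stable function of the intrinsic volumes can achieve lies between $\frac12\log\frac43$ and $\frac1{2e}$ nats per dimension, and we do not know its value. It would also be useful to extend the formula to random energy arrivals that are revealed causally, where the constraint is no longer a fixed convex set.

## Appendix A: Proofs for Section 6

### A.1 Proof of Lemma 6.3

Call an interval $I=\{k+1,\dots,l\}$ *tight* if its constraint in $\mathcal S_n$ holds with equality. The origin satisfies every constraint strictly, so the Karush–Kuhn–Tucker conditions are necessary and sufficient for $x=\Pi(y)$. They state that $y_i=(1+\lambda_i)x_i$, where $\lambda$ is a nonnegative combination of indicator functions of tight intervals.

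For every interval,
$$0\le b_l\le b_k+(l-k)\rho-\sum_{i\in I}x_i^2,$$
and the second inequality is an equality exactly when there is no overflow in $I$. If $I$ is tight, the right side equals $b_k-\sigma\le0$. Hence $I$ is tight if and only if $b_k=\sigma$, $b_l=0$, and there is no overflow in $I$.

Suppose that $\lambda$ is a nonnegative combination of tight intervals. A rise after time $i$ requires one of them to start at $i+1$, and a fall requires one to end at $i$. A positive price at time $i$ requires one to contain $i$. This gives (a), (b) and (c).

Conversely, assume (a), (b) and (c). For each $s\ge0$, every maximal interval in $\{i:\lambda_i>s\}$ is then tight. The identity $\lambda_i=\int_0^\infty\mathbf 1\{\lambda_i>s\}\,ds$ writes $\lambda$ as a nonnegative combination of these intervals. ∎

### A.2 Proof of Lemma 6.4

We discard the null set of $y$ with a zero coordinate. Cut $\{1,\dots,n\}$ into maximal intervals of constant price. Call such an interval a *free run* if its price is zero, and a *block* otherwise. A *cluster* is a maximal string of adjacent blocks.

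By Lemma 6.3, the battery level at a junction is $\sigma$ if the price rises there, and $0$ if it falls. Once these levels are fixed, the conditions on $x$ in different intervals are independent. The integral of $e^{-d^2/(2\tau)}$ over each pattern of intervals therefore factors, subject only to the ordering of adjacent prices.

On a free run, $y=x$, and there is no contribution to $d^2$. In $J_n^\circ$, every free run goes from level $0$ to level $\sigma$. Free runs thus have generating function $F(z)$.

Consider a block of length $m$ and price $\lambda$ that goes from level $a$ to level $b$. It has no overflow, so its part of $x$ ranges over the set (9). Write $E=E_m^{ab}$. The substitution $y=(1+\lambda)x$ is a change to polar coordinates, with
$$dy=\sqrt E\,(1+\lambda)^{m-1}\,dA(x)\,d\lambda.$$
The block contributes $\lambda^2E$ to $d^2$. Such blocks thus have generating function $\kappa_{ab}(\lambda,z)\,d\lambda$.

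Let $\tilde r(\lambda,z)$ be the generating function of clusters in which every price exceeds $\lambda$. Every cluster goes from level $\sigma$ to level $0$. Outside a null set, it has a unique block of lowest price $u$. Either this block is first and starts at level $\sigma$, or it is preceded by a cluster with prices above $u$ and starts at level $0$. Similarly, either it is last and ends at level $0$, or it is followed by such a cluster and ends at level $\sigma$.

These four cases contribute $\kappa_{\sigma0}$, $\kappa_{00}\tilde r$, $\kappa_{\sigma\sigma}\tilde r$ and $\kappa_{0\sigma}\tilde r^2$. So $\tilde r$ solves (10), and $\tilde r=r$.

Finally, the patterns counted by $J_n^\circ$ consist of $p\ge1$ repetitions of a cluster followed by a free run. Summing over $p$ proves the lemma. ∎

### A.3 Proof of Lemma 6.5

The second inequality is immediate. For the first, let $k=\lceil2\sigma/\rho\rceil$. Any $k$ symbols with $x_i^2\le\rho/2$ fill the battery from any level.

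Take $y\in\mathbb R^n$ with projection $x$ and prices $\lambda$. In front of it, place one coordinate with absolute value greater than $\sqrt{\sigma+\rho}$, followed by $k$ nonzero coordinates in $[-\sqrt{\rho/2},\sqrt{\rho/2}]$. After it, place $k$ more nonzero coordinates in this interval.

We exhibit the projection of the extended vector. The first coordinate becomes $\pm\sqrt{\sigma+\rho}$, with a positive price. The $2k$ small coordinates are unchanged, with price zero. The middle part keeps $x$ and $\lambda$. The battery is empty after the first coordinate and full just before the middle part, so (a), (b) and (c) hold. By Lemma 6.3 this is the projection. The battery is also full at the end, so the extended vector is counted by $J_{n+2k+1}^\circ$.

Integrating over the added coordinates gives $J_{n+2k+1}^\circ\ge\sqrt{2\pi\tau}\,(2\rho)^kJ_n$. ∎
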